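\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence to the translating soliton for all powers]{Convergence to the Translating Soliton for All Powers of Curvature without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete non-compact plane curves under the $\alpha$-curve shortening flow. For every $\alpha>0$, we show that an immortal solution whose two ends initially point in the same direction converges to the translating soliton once the curvature at its tip is normalized. Neither convexity nor a bound on the width is assumed. If the ends are asymptotic to those of the soliton, no rescaling is needed. This extends a theorem of Choi, Choi and Daskalopoulos to non-convex curves and to the range $\alpha\le\frac12$. For convex curves we also estimate the curvature at the tip sharply in terms of the width of the initial curve.
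\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and $0<T\le\infty$. By a solution of the $\alpha$-curve shortening flow ($\alpha$-CSF) we mean a continuous map $X=(x,y):\R\times[0,T)\to\R^2$, proper on $\R\times[0,t]$ for each $t<T$, such that for $t>0$ the derivatives $X_z\neq0$, $X_{zz}$, $X_t$ are continuous and
\begin{equation}\label{eq-flow}
\langle X_t,n\rangle=|\ka|^{\alpha-1}\ka .
\end{equation}
Here $z$ is the parameter, $s$ is arclength, $\tau=(\cos\theta,\sin\theta)$ is the unit tangent, $n=(-\sin\theta,\cos\theta)$, and $\ka=\theta_s$. The curves $M_t=X(\R,t)$ need not be convex or embedded.

Up to rigid motions and scaling there is one non-flat translating soliton \cite{U}. We denote by $\Gamma$ the one with $\ka^\alpha=\cos\theta$ and lowest point at the origin, and we write its right half as $x=\gamma(y)$. Its half-width
\[
\ell=\lim_{y\to\infty}\gamma(y)=\int_0^{\pi/2}(\cos\theta)^{1-\frac1\alpha}\,d\theta
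\]
is finite exactly when $\alpha>\frac12$. For $\alpha=1$ it is the Grim Reaper, and for $\alpha>1$ it contains two vertical half-lines.

\medskip

For $\alpha=1$, closed convex curves shrink to round points \cite{GH}, and asymptotically conical graphs approach expanding solitons \cite{EH}. Choi, Choi and Daskalopoulos \cite{CCD} proved convergence to the translating soliton under three assumptions: $\alpha>\frac12$, the curve is strictly convex, and its ends are asymptotic to two parallel lines. They pointed to entire graphs with $\frac13<\alpha\le\frac12$ as a further problem. In \cite{CCD2} they treated convex hypersurfaces in a cylinder, again for $\alpha>\frac12$.

In this paper we remove all three assumptions. We say that $M_0$ has \emph{vertical ends} if, for $\pm z$ large, $X(\cdot,0)$ traverses once a $C^1$ graph $x=g_\pm(y)$, $y\ge y_\pm$, with
\[
g_\pm'(y)\to0\qquad\text{as } y\to+\infty .
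\]
We put $h(t)=\min_{M_t}y$.

\begin{theorem}\label{thm-main}
Let $\alpha>0$, and let $M_t$, $t\in[0,T)$, be a solution of the $\alpha$-CSF such that $M_0$ has vertical ends. Assume that $T=\infty$, or that $T<\infty$ and $h(t)\to\infty$ as $t\to T$. Then, for $t$ close to $T$, the curve $M_t$ has a unique lowest point $X_*(t)=(x_*(t),h(t))$, and its curvature there is $\ka_*(t)>0$. As $t\to T$,
\[
t\,\ka_*(t)^{1+\alpha}\to\infty\qquad\text{and}\qquad \ka_*(t)\,\big(M_t-X_*(t)\big)\to\Gamma .
\]
\end{theorem}

The mode of convergence is described in Remark \ref{rem-conv}. The next theorem says that no rescaling is needed if the ends are those of $\Gamma$. After a scaling and a rigid motion, part (i) contains the main theorem of \cite{CCD}.

\begin{theorem}\label{thm-noscale}
In Theorem \ref{thm-main}, let $T=\infty$ and assume that, as $y\to\infty$, either
\begin{enumerate}
\item[(i)] $\alpha>\frac12$ and $g_\pm(y)\to\pm\ell$, or
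\item[(ii)] $\alpha\le\frac12$ and $g'_\pm(y)/\gamma'(y)\to\pm1$.
\end{enumerate}
Then $\ka_*(t)\to1$, so that $M_t-X_*(t)\to\Gamma$. In case {\rm(i)} we also have $x_*(t)\to0$.
\end{theorem}

For convex curves we can determine the scaling factor for arbitrary ends. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants.

\begin{theorem}\label{thm-speed}
Let $M_0$ be a smooth strictly convex curve with vertical ends and lowest point at the origin, and let $W(y)$ be its width at height $y$. Let $M_t$, $t\in[0,\infty)$, be the strictly convex solution constructed in \cite{CDKL}. Then, with $h=h(t)$ and $t\to\infty$,
\[
\ka_*(t)\,W(h)\ \begin{cases}
\ \to\ 2\ell & \text{if }\alpha>\frac12,\\[2pt]
\ \sim\ 2\log\big(h/W(h)\big) & \text{if }\alpha=\frac12,\\[2pt]
\ \asymp\ \big(h/W(h)\big)^{\frac1\alpha-2} & \text{if }\alpha<\frac12 .
\end{cases}
\]
\end{theorem}

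Since $h'=\ka_*^\alpha$, these relations can be integrated. For example, the parabola $y=x^2$ with $\alpha=1$ converges to the Grim Reaper with $\ka_*\sim(\pi^2/6t)^{1/3}$. A convex curve asymptotic to two parallel lines at distance $w$ has $\ka_*\sim\frac2w\log t$ if $\alpha=\frac12$, and $\ka_*\asymp t^{(1-2\alpha)/(2\alpha^2)}$ if $\alpha<\frac12$. Thus the theorem of \cite{CCD} fails for $\alpha\le\frac12$ as stated, but holds after rescaling.

\medskip

For $\alpha=1$, Theorem \ref{thm-noscale}(i) overlaps with earlier work. Polden \cite{Po} studied curves asymptotic to two half-lines. Wang and Wo \cite{WW} and Park \cite{Pa} proved stability of the Grim Reaper among certain graphs at bounded vertical distance from it. Mramor \cite{Mr} obtained convergence to a Grim Reaper along a sequence of times for space curves with convex projection and parallel asymptotes. For the mean curvature flow, translators were found as rescaled limits of non-compact solutions by Cheng \cite{Che}, along sequences and under a noncollapsing condition, and by Isenberg, Wu and Zhang \cite{IW,IWZ}, for classes of convex rotationally symmetric solutions.

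\begin{remark}[\textit{Convergence}]\label{rem-conv}
Parametrize the curves by arclength from the lowest point. Convergence to $\Gamma$ means that the tangent angles converge uniformly on all of $\R$, and that the curves converge smoothly on compact subsets of the strictly convex part of $\Gamma$. This part is all of $\Gamma$ if $\alpha\le1$.
\end{remark}

\begin{remark}[\textit{The hypothesis on the ends}]
A complete convex curve has total curvature at most $\pi$. By \eqref{eq-dist} below, its asymptotic directions, and hence its total curvature, do not change under the flow. If the total curvature is less than $\pi$, no rescaling can converge to $\Gamma$. So for smooth convex curves our hypothesis is, up to a rotation, necessary and sufficient.
\end{remark}

\begin{remark}[\textit{Existence}]
A solution exists for all time if $M_0$ is smooth and strictly convex \cite{CDKL}. For $\alpha=1$, long time existence holds for embedded curves that bound two regions of infinite area \cite{CZ}. We do not prove existence for non-convex data when $\alpha\neq1$. In that case the equation is degenerate or singular at inflection points, which is why we only require the curvature to be continuous.
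\end{remark}

\noindent\textit{Discussion on the Proof}: The proof in \cite{CCD} rests on an entropy and on decay estimates at the ends. We instead compare $M_t$ with expanding solitons that come out of very narrow wedges. Near its tip, such an expander is almost a translator.

Upright expanders show that $M_t$ develops a convex arc of total curvature almost $\pi$, whose curvature is much larger than $t^{-1/(1+\alpha)}$ (Section \ref{sec-pre}). Slightly tilted expanders cannot cross this arc three times in a certain order. Two opposite tilts then bound $(\log\ka)_\theta$ from both sides, and the bounds agree in the limit (Section \ref{sec-der}). Theorems \ref{thm-main} and \ref{thm-noscale} are proved in Section \ref{sec-conv}, and Theorem \ref{thm-speed} in Section \ref{sec-speed}.

Counting intersections goes back to Sturm, and for curvature flows to Angenent \cite{An}. Deriving pointwise estimates from intersections with a family of special solutions is also a known technique; see Galaktionov \cite{Ga}. The weak form that we need is proved below. In Section \ref{sec-speed} we follow \cite{CCD} in using the Harnack inequality to turn barriers into bounds on the speed.

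\section{Preliminaries and Curvature Estimates}\label{sec-pre}

In Sections \ref{sec-pre}--\ref{sec-conv}, $M_t$ is a solution as in Theorem \ref{thm-main}.

\subsection{Evolution equations and solitons}

Where $M_t$ is a graph $y=f(x,t)$, equation \eqref{eq-flow} reads
\begin{equation}\label{eq-graph}
f_t=(1+f_x^2)^{\frac{1-3\alpha}2}\,|f_{xx}|^{\alpha-1}f_{xx}.
\end{equation}
Where $\ka>0$, this equation is locally uniformly parabolic, so the solution is smooth. There we may use $\theta$ as a parameter. Then $X_\theta=\tau/\ka$, and $u(\theta,t)=\ka^\alpha$ satisfies (see \cite[Section 2.2]{CCD})
\begin{equation}\label{eq-u}
u_t=\alpha u^{1+\frac1\alpha}(u_{\theta\theta}+u).
\end{equation}
The curve $\rho\Gamma$, $\rho>0$, is of class $C^2$ and translates with velocity $\rho^{-\alpha}e_2$. We write its strictly convex part as $y=F_\rho(x)$, and its right half as $x=\gamma_\rho(y)=\rho\gamma(y/\rho)$.

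Next we recall the expanding solitons, cf.\ \cite{U}. For $A>0$ let $U_A$ solve
\begin{equation}\label{eq-ode}
U''+U=-\tfrac1{1+\alpha}\,U^{-\frac1\alpha},\qquad U(0)=A,\quad U'(0)=0,
\end{equation}
on its maximal interval of positivity $(-\omega_A,\omega_A)$.

\begin{lemma}\label{lem-exp}
We have $\omega_A<\frac\pi2$. As $A\to\infty$, $\omega_A\to\frac\pi2$ and $U_A/A\to\cos\theta$ in $C^1_{\rm loc}(-\frac\pi2,\frac\pi2)$. Put $Q_A=\tan\omega_A$. There is a convex $C^{2,1}$ solution $E_A$ of \eqref{eq-graph} on $\R\times(0,\infty)$ of the form $E_A(x,t)=t^{\frac1{1+\alpha}}E_A(xt^{-\frac1{1+\alpha}},1)$ such that
\[
Q_A|x|\le E_A(x,t)\le Q_A|x|+E_A(0,t),\qquad E_A(0,t)=(1+\alpha)A\,t^{\frac1{1+\alpha}} .
\]
At the point with tangent angle $\theta\in(-\omega_A,\omega_A)$, its graph has $\ka^\alpha=t^{-\frac\alpha{1+\alpha}}U_A(\theta)$.
\end{lemma}

\begin{proof}
The function $U=U_A$ is even and concave. On $[0,\frac\pi2)$, and as long as $U>0$, the quantity $\cos^2\theta\,(U/\cos\theta)'=U'\cos\theta+U\sin\theta$ decreases strictly from $0$. Since $\cos^{-2}\theta$ is not integrable up to $\frac\pi2$, the function $U$ reaches zero before $\frac\pi2$. The quotient $U_A/A$ solves \eqref{eq-ode} with initial value $1$ and the right side multiplied by $A^{-1-1/\alpha}$. This gives the limits as $A\to\infty$.

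The arc $Y(\theta)=(1+\alpha)(Un-U'\tau)$ satisfies $Y_\theta=U^{-1/\alpha}\tau$. Hence it has $\ka^\alpha=U$ and $\langle Y,n\rangle=(1+\alpha)\ka^\alpha$. As $\theta\to\pm\omega_A$, its curvature tends to zero and its tangent lines tend to $y=\pm Q_Ax$. If the arc has finite length, we prolong it along these lines. We obtain an entire convex $C^2$ graph on which $\langle Y,n\rangle=(1+\alpha)\ka^\alpha$. Its dilations by $t^{1/(1+\alpha)}$ solve \eqref{eq-flow} and have the stated properties.
\end{proof}

In particular $E_A$ extends continuously to $t=0$, with $E_A(x,0)=Q_A|x|$.

\subsection{Comparison principles}

Since $X$ is proper, the maximum principle applies to the distance from a fixed point. Thus a disc disjoint from $M_0$ stays disjoint from $M_t$ if its radius shrinks by $r'=-r^{-\alpha}$. It follows that
\begin{equation}\label{eq-dist}
\operatorname{dist}(X(z,t),M_0)^{1+\alpha}\le(1+\alpha)t,
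\end{equation}
and, by using large discs, that $M_t$ lies in the closed convex hull of $M_0$. For every $Q$, the curve $M_0$ lies in a wedge $y\ge Q|x|-C_Q$, and hence so does $M_t$. Therefore
\begin{equation}\label{eq-ends}
y\to+\infty\quad\text{and}\quad x/y\to0\qquad\text{as }|z|\to\infty,
\end{equation}
uniformly for $t$ in compact subsets of $[0,T)$.

We shall use functions $\phi(z,t)$, $t\in[t_0,t_1]\subset[0,T)$, of the following two kinds.
\begin{enumerate}
\item[(a)] In some orthonormal coordinates, $\phi=y-e(x,t)$ evaluated at $X(z,t)$. Here $e$ is continuous on $\R\times[t_0,t_1]$ and is a $C^{2,1}$ solution of \eqref{eq-graph} for $t>t_0$.
\item[(b)] $\phi$ is the signed distance from $X(z,t)$ to a translating copy of $\rho\Gamma$, positive on the convex side.
\end{enumerate}
Let $\sigma_1\cdots\sigma_k$ be a word of alternating signs. We say that it \emph{occurs} at time $t$ if there are $z_1<\dots<z_k$ with $\sigma_i\phi(z_i,t)>0$ for all $i$.

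\begin{lemma}\label{lem-sturm}
Let $\phi$ be as in {\rm(a)} or {\rm(b)}. Consider it either for all $z\in\R$, or for $z\le b(t)$, where $b$ is continuous and $\sigma_k\phi_z(b(t),t)<0$ for $t>t_0$. Assume that, for some $R$, $\phi\neq0$ at all points of its domain with $|z|\ge R$. If $\sigma_1\cdots\sigma_k$ occurs at time $t_1$, then it occurs at time $t_0$.
\end{lemma}

\begin{proof}
We enlarge $R$ so that $|b|<R$ and the word occurs in $(-R,R)$ at time $t_1$, and we restrict to $|z|\le R$. We claim that there are $\eta,C>0$ such that
\begin{equation}\label{eq-maxp}
\p_t|\phi|\le C|\phi|
\end{equation}
at every interior local maximum of $|\phi(\cdot,t)|$ with $t>t_0$ and $0<|\phi|<\eta$.

In case (a), near such a point $M_t$ is a graph $y=f(x,t)$, and $f_x=e_x$ at the point. Then $\phi_t=f_t-e_t$, and \eqref{eq-graph} gives $\p_t|\phi|\le0$. In case (b), the signed distance is $C^2$ near the translator. Let $\bar\ka\in[0,1/\rho]$ be the curvature of the translator at the nearest point, and orient $M_t$ so that $n$ is the gradient of the distance. At the point in question,
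\[
\phi_{ss}=\ka-\frac{\bar\ka}{1-\bar\ka\phi},\qquad \phi_t=|\ka|^{\alpha-1}\ka-\bar\ka^\alpha .
\]
Since $\phi\,\phi_{ss}\le0$, this gives \eqref{eq-maxp}.

Let $\e(t)=\e_0e^{(C+1)t}$. We take $\e_0>0$ so small that $\e(t)<\eta$ and $\e(t)<|\phi|$ at $|z|=R$ for all $t\le t_1$, and that at time $t_1$ there are $z_1<\dots<z_k$ with
\begin{equation}\label{eq-word}
\sigma_i\phi(z_i,t)\ge\e(t)\qquad\text{for all }i .
\end{equation}
By compactness there is a first time $t_*\in[t_0,t_1]$ at which such points exist. They stay distinct in the limit because the signs alternate.

Suppose that $t_*>t_0$. If some $z_i$ is an endpoint of the domain, our assumptions allow us to move it slightly into the interior and make \eqref{eq-word} strict. An interior $z_i$ can also be moved slightly to make \eqref{eq-word} strict, unless it is a local maximum of $\sigma_i\phi$ at which equality holds. In that case $\p_t(\sigma_i\phi-\e(t))<0$ by \eqref{eq-maxp}. In all cases \eqref{eq-word} holds at slightly earlier times, a contradiction. Hence $t_*=t_0$.
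\end{proof}

For $k=1$ this is the usual comparison principle.

\subsection{Curvature lower bound}

For every $A$, the curve $M_0$ lies above the graph of $E_A(\cdot,0)-C_A$. By \eqref{eq-ends} and Lemma \ref{lem-sturm}, $h(t)\ge(1+\alpha)At^{1/(1+\alpha)}-C_A$. So in both cases of Theorem \ref{thm-main},
\begin{equation}\label{eq-escape}
t^{-\frac1{1+\alpha}}\,h(t)\to\infty\qquad\text{as }t\to T .
\end{equation}

\begin{proposition}\label{prop-lower}
Let $A>0$ and $0<\theta_1<\omega_A$. The following holds for all $t$ close to $T$. If near some point $M_t$ is a graph $y=f(x)$, with $f'=\tan\theta$ and $|\theta|\le\theta_1$ at that point, then the curvature of the graph there satisfies
\[
f''\cos^3\theta\ \ge\ t^{-\frac1{1+\alpha}}\,U_A(\theta)^{\frac1\alpha}.
\]
\end{proposition}

\begin{proof}
Suppose that this fails at a point of $M_t$. Choose $a$ so that the graph of $E_A(\cdot-a,t)$ has slope $\tan\theta$ at the same value of $x$. Then $\psi=y-E_A(x-a,t)$ has a strict local maximum along $M_t$ at this point. Its value is at least $h(t)-Ct^{1/(1+\alpha)}$, where $C=C(\alpha,A,\theta_1)$. Hence the word $-+-$ occurs for $\psi-\mu$ with some
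\[
\mu\ge h(t)-Ct^{\frac1{1+\alpha}}-1 .
\]
By \eqref{eq-ends}, Lemma \ref{lem-sturm} applies. So $y-Q_A|x-a|$ has a local maximum along $M_0$ with value greater than $\mu$. But this function is strictly monotone on the parts of the ends where $Q_A|g_\pm'|<1$. The maximum therefore lies on a compact arc of $M_0$ which does not depend on $a$ or $t$, and $\mu$ is at most the height of this arc. This contradicts \eqref{eq-escape} if $t$ is close to $T$.
\end{proof}

\begin{corollary}\label{cor-shape}
After possibly reversing the parameter, the following holds. For each $\e\in(0,\frac\pi2)$ there is $t_\e\in(0,T)$ such that, for $t\ge t_\e$, the curve $M_t$ consists of three consecutive pieces:
\begin{itemize}
\item an end on which $|\theta+\frac\pi2|<\e$;
\item a compact arc on which $\ka>0$ and $\theta$ increases from $-\frac\pi2+\e$ to $\frac\pi2-\e$;
\item an end on which $|\theta-\frac\pi2|<\e$.
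\end{itemize}
Moreover, $t^{\frac\alpha{1+\alpha}}u(\theta,t)\to\infty$ as $t\to T$, locally uniformly on $(-\frac\pi2,\frac\pi2)$.
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop-lower} with $\theta_1=\frac\pi2-\e$ and $A$ large. Every critical point of $y$ on $M_t$ is then a nondegenerate minimum. By \eqref{eq-ends} there is exactly one, and it depends continuously on $t$. We orient the curves so that $\theta=0$ there.

After this point we have $0<\theta<\pi$. By the proposition, $\theta_s>0$ wherever $\theta\le\frac\pi2-\e$, and $\theta_s<0$ wherever $\theta\ge\frac\pi2+\e$. By \eqref{eq-ends}, $\theta$ does not stay below $\frac\pi2-\e$. So it increases through this value and then remains in $(\frac\pi2-\e,\frac\pi2+\e)$. The other half is treated in the same way. The last claim follows because $A$ is arbitrary and $U_A/A\to\cos\theta$.
\end{proof}

\section{Curvature Derivative Estimates}\label{sec-der}

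The next proposition is the main step of the proof.

\begin{proposition}\label{prop-tilt}
Let $0<\e<\frac1{10}$, $t_0=t_\e<t_1<T$ and $|\theta_0|\le\frac\pi2-4\e$. Suppose that $\omega_A>\frac\pi2-\e$ and
\begin{equation}\label{eq-match}
(t_1-t_0)^{\frac\alpha{1+\alpha}}\,u(\theta_0,t_1)=U_A(\theta_0+2\e).
\end{equation}
Then
\[
\frac{u_\theta}{u}(\theta_0,t_1)\ \ge\ \frac{U_A'}{U_A}(\theta_0+2\e).
\]
\end{proposition}

\begin{proof}
We use the rotated coordinates
\[
\tilde x=x\cos2\e-y\sin2\e,\qquad \tilde y=x\sin2\e+y\cos2\e,
\]
in which the tangent angle is $\tilde\theta=\theta+2\e$. For $t\in[t_0,t_1]$, let $z=b(t)$ be the unique point where $\tilde\theta=\frac\pi2$. By Corollary \ref{cor-shape}, $b$ is continuous and
\[
-\omega_A<-\tfrac\pi2+\e<\tilde\theta<\tfrac\pi2\qquad\text{for }z<b(t).
\]
So this part of $M_t$ is a graph over the $\tilde x$-axis, with slope greater than $-Q_A$. The angle $\tilde\theta=\omega_A$ is attained exactly once, on the convex arc. The slope is less than $Q_A$ before that point and greater than $Q_A$ after it.

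For $a,\mu\in\R$ we consider
\[
\phi=\tilde y-E_A(\tilde x-a,t-t_0)-\mu\qquad\text{on }\{z\le b(t)\}.
\]

\begin{samepage}
\noindent\emph{Step 1: for any $a$ and $\mu$, the word $+-+-$ does not occur at time $t_1$.}
At $z=b(t)$ we have $\tilde x_s=0$ and $\tilde y_s=1$, so $\phi_z>0$.
\end{samepage}
By \eqref{eq-ends}, as $z\to-\infty$,
\[
\frac\phi y\ \to\ \cos2\e-Q_A\sin2\e=\frac{\cos(\omega_A+2\e)}{\cos\omega_A}<0,
\]
uniformly for $t\in[t_0,t_1]$. Thus Lemma \ref{lem-sturm} applies to the word $+-+-$.

At time $t_0$ we have $\phi=\tilde y-Q_A|\tilde x-a|-\mu$. This function increases where $\tilde x<a$. Where $\tilde x>a$, it decreases while the slope is less than $Q_A$, and increases afterwards. So it decreases on at most one interval, and the word $+-+-$ cannot occur. This proves the claim.

\smallskip
\noindent\emph{Step 2.} Suppose that the asserted inequality fails. Near the point with angle $\theta_0$, write $M_{t_1}$ as a graph over the $\tilde x$-axis, and let $\xi$ be the coordinate $\tilde x$ centered at this point. Choose $a$ and $\mu$ so that $\phi=\phi_\xi=0$ at $\xi=0$.

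By \eqref{eq-match}, $M_{t_1}$ and the expander have the same curvature at this point. By assumption, $\ka_\theta$ is smaller for $M_{t_1}$. Hence $\phi=-c\,\xi^3+o(\xi^3)$ with $c>0$. Fix a small $r>0$ such that $\phi>0$ at $\xi=-r$ and $\phi<0$ at $\xi=r$.

Now increase $a$ slightly, and adjust $\mu$ so that $\phi$ still vanishes at $\xi=0$. The expander is strictly convex there, so $\phi_\xi(0)>0$. The signs at $\xi=\pm r$ are unchanged. Thus $+-+-$ occurs in $[-r,r]$, which contradicts Step 1.
\end{proof}

\begin{theorem}\label{thm-der}
As $t\to T$, we have $u_\theta/u\to-\tan\theta$ in $C^\infty_{\rm loc}(-\frac\pi2,\frac\pi2)$.
\end{theorem}

\begin{proof}
Put $q=u_\theta/u$ and fix a small $\e>0$. By Corollary \ref{cor-shape}, the left side of \eqref{eq-match} tends to infinity as $t_1\to T$, uniformly for $|\theta_0|\le\frac\pi2-4\e$. For large $A$, the right side is continuous in $A$, is at most $A$, and tends to infinity with $A$. So for $t_1$ close to $T$ we can solve \eqref{eq-match} for $A$, and $A\to\infty$ uniformly in $\theta_0$. Proposition \ref{prop-tilt} and Lemma \ref{lem-exp} give
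\[
q(\theta,t)\ge-\tan(\theta+2\e)-o(1)\qquad\text{for }|\theta|\le\tfrac\pi2-4\e .
\]
The same argument for the reflected solution gives $q\le-\tan(\theta-2\e)+o(1)$. Since $\e$ is arbitrary, $q\to-\tan\theta$ locally uniformly.

To estimate higher derivatives, we introduce a new time $\hat t$ by $d\hat t=\alpha\,u(0,t)^{1+1/\alpha}dt$. Dividing \eqref{eq-u} by $u$ and differentiating, we find
\[
q_{\hat t}=\big(\mathcal A\,(q_\theta+q^2+1)\big)_\theta,\qquad \mathcal A=\exp\Big(\big(1+\tfrac1\alpha\big)\int_0^\theta q\,d\theta\Big).
\]
On each interval $|\theta|\le\frac\pi2-\e$, the functions $q$, $\mathcal A$ and $1/\mathcal A$ are bounded for $t$ close to $T$. The interior De Giorgi--Nash estimate \cite{LSU} bounds $q$ in a parabolic H\"older norm on smaller intervals, uniformly as $t\to T$. The same then holds for $\mathcal A$ and $\mathcal A_\theta=(1+\frac1\alpha)\mathcal Aq$. Repeated use of the interior Schauder estimates bounds all $\theta$-derivatives of $q$, and the theorem follows by interpolation.
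\end{proof}

\section{Convergence to the Translator}\label{sec-conv}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Corollary \ref{cor-shape} gives the unique lowest point and $t\ka_*^{1+\alpha}\to\infty$. Integrating the limit in Theorem \ref{thm-der}, we obtain
\[
\frac{\ka(\theta,t)}{\ka_*(t)}\to(\cos\theta)^{\frac1\alpha}\qquad\text{in }C^\infty_{\rm loc}(-\tfrac\pi2,\tfrac\pi2).
\]
Since $X_\theta=\tau/\ka$, the arcs $|\theta|\le\frac\pi2-\e$ of the rescaled curves converge smoothly to the corresponding arc of $\Gamma$. Outside these arcs, the tangent angles of $M_t$ and of $\Gamma$ are within $\e$ of $\pm\frac\pi2$, by Corollary \ref{cor-shape}. As $\e$ is arbitrary, the angles converge uniformly on $\R$.
\end{proof}

In the next two proofs the curve is oriented so that $z\to\pm\infty$ corresponds to $g_\pm$.

\begin{proof}[Proof of Theorem \ref{thm-noscale}{\rm(i)}]
\emph{Step 1: $x(z,t)\to\pm\ell$ as $z\to\pm\infty$, uniformly for bounded $t$.} The comparison with discs applies to the half-curve $z\ge0$ if the disc avoids the path of the endpoint $X(0,t)$, and this path is bounded. Given $\delta>0$ and $r$, any disc of radius $r$ which is high enough and lies outside the strip $|x-\ell|\le\delta$ is admissible. In time $t$ its radius decreases by $O(tr^{-\alpha})$. Taking $r$ large, we see that $|x-\ell|\le2\delta$ for large $z$. The other end is similar.

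\smallskip
\noindent\emph{Step 2: $\liminf h(t)/t\ge1$.} Suppose that $M_t\subset\{|x|\le L\}$ from some time on, and let $\rho\ell>L$. A low enough copy of $\rho\Gamma$ encloses the curve at that time, so Lemma \ref{lem-sturm} gives
\begin{equation}\label{eq-outer}
h(t)\ge\rho^{-\alpha}t-C .
\end{equation}
Since $M_t$ lies in the convex hull of $M_0$, the assumption holds for some $L$. Hence $h(t)\ge c_0t-C$ with $c_0>0$.

Now fix $\delta>0$, and take $\rho$ with $\rho^{-\alpha}<c_0$ and $2\rho\ell>L$. Place a copy of $\rho\Gamma$ in the strip $\ell+\delta\le x\le\ell+\delta+2\rho\ell$, so high that $M_0$ lies outside it. By Step 1 and Lemma \ref{lem-sturm}, $M_t$ never enters its convex side. For large $t$ that side contains the set $\{\ell+2\delta\le x\le L,\ y\ge c_0t-C\}$. So $x\le\ell+2\delta$ on $M_t$ for large $t$, and likewise $x\ge-\ell-2\delta$. Therefore \eqref{eq-outer} holds for every $\rho>1$.

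\smallskip
\noindent\emph{Step 3.} Fix $\rho>1$ close to $1$, and put $a=2(\rho-1)\ell$. Let $\phi$ be the signed distance to $\rho\Gamma+ae_1+(\mu+\rho^{-\alpha}t)e_2$. The strip containing this translator has the line $x=\ell$ in its interior and is at positive distance from $x=-\ell$. By Step 1, $\phi<0$ for $z$ near $-\infty$ and $\phi>0$ for $z$ near $+\infty$.

There is $\mu_0$ such that, for $\mu\ge\mu_0$, the points of $M_0$ with $\phi>0$ lie far out on the end $x=g_+(y)$. There $y-F_\rho(x-a)$ is increasing, because $g_+'\to0$ and $F_\rho'$ is bounded near $\ell-a$. So the word $+-$ does not occur at $t=0$, and by Lemma \ref{lem-sturm} it never occurs.

By Step 2, for large $t$ we have $y-F_\rho(x-a)>\mu_0+\rho^{-\alpha}t$ on $M_t\cap\{|x|<\ell-a\}$. As $\mu\ge\mu_0$ is arbitrary, $y-F_\rho(x-a)$ is nondecreasing along this set. By reflection, $y-F_\rho(x+a)$ is nonincreasing. That is,
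\[
F_\rho'(x-a)\,x_s\le y_s\le F_\rho'(x+a)\,x_s .
\]
These inequalities force $x_s>0$. So $M_t\cap\{|x|<\ell-a\}$ is a single graph, with slope between $F'_\rho(x-a)$ and $F_\rho'(x+a)$. Letting $\rho\to1$, we see that the slope converges to $F_1'$ locally uniformly on $(-\ell,\ell)$. Hence $x_*(t)\to0$, and comparison with Theorem \ref{thm-main} gives $\ka_*(t)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-noscale}{\rm(ii)}]
Now $F_\rho$ is entire. On $\Gamma$ we have $y=\frac\alpha{1-\alpha}\big((\cos\theta)^{1-1/\alpha}-1\big)$ and $\gamma'=\cot\theta$. Hence, as $y\to\infty$,
\begin{equation}\label{eq-gamma}
\gamma'(y)\sim c\,y^{-\frac\alpha{1-\alpha}},\qquad \gamma(y)\to\infty,\qquad \frac{\gamma_\rho(\lambda y)}{\gamma(y)}\to\rho^{\frac\alpha{1-\alpha}}\lambda^{\frac{1-2\alpha}{1-\alpha}}\quad(\rho,\lambda>0).
\end{equation}
The hypothesis gives $g_\pm\sim\pm\gamma$. By \eqref{eq-dist} and continuity in $t$, we have $x/\gamma(y)\to\pm1$ as $z\to\pm\infty$, uniformly for bounded $t$. So the function
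\[
\psi=y-F_\rho(x-a)-\rho^{-\alpha}t
\]
tends to $+\infty$ at both ends if $\rho>1$, and to $-\infty$ if $\rho<1$. Lemma \ref{lem-sturm} applies to $\psi-\mu$ in both cases.

Taking $a=0$, we find that for $\rho_1<1<\rho_2$ all points of $M_t$ satisfy
\[
F_{\rho_2}(x)+\rho_2^{-\alpha}t-C\le y\le F_{\rho_1}(x)+\rho_1^{-\alpha}t+C .
\]
It follows that $h(t)\sim t$. It also follows that $M_t$ has two points at height $2t$, one on each side of the $y$-axis, with
\begin{equation}\label{eq-wide}
|x|\ge(1-o(1))\,\gamma(t).
\end{equation}

At a critical point of $\psi(\cdot,0)$ on one of the ends, we have $\gamma'(F_\rho(x-a)/\rho)=|g'_\pm(y)|$. By \eqref{eq-gamma} this gives $\psi=(1-\rho+o(1))\,y$ as $y\to\infty$, uniformly in $a$. So there is $L=L(\rho,M_0)$ with the following properties. If $\rho>1$, all local maxima of $\psi(\cdot,0)$ have values at most $L$. If $\rho<1$, all local minima have values at least $-L-F_\rho(|a|+L)$. Lemma \ref{lem-sturm} then shows that, at all times,
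\begin{align}
&-+-\ \text{ does not occur for }\psi-\mu &&\text{if }\rho>1,\ \mu\ge L,\label{eq-nomax}\\
&+-+\ \text{ does not occur for }\psi-\mu &&\text{if }\rho<1,\ \mu\le-L-F_\rho(|a|+L).\label{eq-nomin}
\end{align}

Let $t$ be large and $a=x_*(t)$. The lowest point is a critical point of $\psi(\cdot,t)$, with value $h(t)-\rho^{-\alpha}t\sim(1-\rho^{-\alpha})t$. If $\rho>1$, it is not a strict local maximum by \eqref{eq-nomax}, so $\ka_*\ge1/\rho$. Thus $\liminf\ka_*\ge1$.

Consequently, for each $\rho>1$ and large $t$, the lowest point is a strict local minimum of $\psi(\cdot,t)$. By \eqref{eq-nomax} it is a global minimum. Hence $|x-x_*(t)|\le\gamma_\rho(2t-h(t))$ at the points of $M_t$ of height $2t$. Comparing with \eqref{eq-wide} and letting $\rho\to1$, we obtain $x_*(t)=o(\gamma(t))$.

Finally let $\rho<1$. By \eqref{eq-gamma}, $F_\rho(|x_*(t)|+L)=o(t)$. So by \eqref{eq-nomin} the lowest point is not a strict local minimum of $\psi(\cdot,t)$ for large $t$. This gives $\ka_*\le1/\rho$, and therefore $\ka_*\to1$.
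\end{proof}

\section{The Speed of Convex Solutions}\label{sec-speed}

Let $M_t=\p K_t$ be as in Theorem \ref{thm-speed}. The convex sets $K_t$ decrease, and with each point they contain the vertical ray above it. The two halves of $M_0$ are graphs $x=g_\pm(y)$, $y\ge0$, where $\pm g_\pm$ are concave and increasing, and $W=g_+-g_-$. Let $t(H)$ be the inverse function of $h$, and put $\rho(H)=1/\ka_*(t(H))$. Then $t'(H)=\rho(H)^\alpha$.

With $m(p)=(1+p^2)^{\frac{1-3\alpha}{2\alpha}}$, the part of $\Gamma$ where the slope lies in $[-P,P]$ has width and height
\[
I(P)=\int_{-P}^Pm(p)\,dp,\qquad J(P)=\int_0^Pp\,m(p)\,dp\le\tfrac12PI(P).
\]
As $P\to\infty$, we have $I\to2\ell$ if $\alpha>\frac12$, $I\sim2\log P$ if $\alpha=\frac12$, and $I\asymp P^{1/\alpha-2}$ if $\alpha<\frac12$. For large $H$ we write
\[
W=W(H),\qquad P=H/W,\qquad R=R(H)=W/I(P).
\]
Both $W$ and $P$ are nondecreasing in $H$, and $P\to\infty$. We have to show that $\rho(H)\sim R$ if $\alpha\ge\frac12$, and $\rho(H)\asymp R$ if $\alpha<\frac12$.

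The solution is a limit of closed convex solutions, so Chow's Harnack inequality holds: $t^{1/(1+\alpha)}\ka(\theta,t)$ is nondecreasing in $t$. See \cite{Ch}, \cite[Section 2.3]{CCD} and \cite[Section 3]{CCD2}. Thus $h$ is a convex function of $t^{1/(1+\alpha)}$ which vanishes at $0$, and so $t^{-1/(1+\alpha)}h$ is nondecreasing. Multiplying the two monotone quantities, we find that
\begin{equation}\label{eq-harnack}
\rho(H)/H\quad\text{is nonincreasing.}
\end{equation}

\begin{lemma}\label{lem-upper}
For large $H$, we have $t(H)\le CHR^\alpha$ and $\rho(H)\le CR$. If $\alpha\ge\frac12$, then $\limsup_{H\to\infty}\rho(H)/R\le1$.
\end{lemma}

\begin{proof}
Put $D=RJ(P)\le H/2$, and let $0\le y_1<y_2\le H-D$. At time $t(y_1)$, place a copy of $R\Gamma$ through the two points $(g_\pm(H),y_1)$. Its lowest point is at height $y_1-D$, and it encloses $K_{t(y_1)}\cap\{y\le H\}$. Until its lowest point reaches the height $y_2$, it encloses $K_0\cap\{y=H\}$. The comparison principle in $\{y\le H\}$ gives
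\[
t(y_2)-t(y_1)\le R^\alpha\,(y_2-y_1+D).
\]
In particular $t(H/2)\le HR^\alpha$. Since $R(2H)\le2R(H)$, the first bound follows. The second follows because $\rho(y)\ge(y/H)\rho(H)$ for $y\le H$, by \eqref{eq-harnack}.

If $\alpha\ge\frac12$, then $J(P)=o(PI(P))$, so $D=o(H)$. Taking $y_1=\lambda H$ with $0<\lambda<1$, and $y_2=H-D$, we obtain
\[
(\lambda\rho(H))^\alpha\big((1-\lambda)H-D\big)\le R^\alpha(1-\lambda)H .
\]
We let $H\to\infty$ and then $\lambda\to1$.
\end{proof}

\begin{lemma}\label{lem-inner}
There is $C_0=C_0(\alpha)$ with the following property. Let $r>0$, $N\ge1$ and $P\ge1$. Suppose that $K_{t_1}$ contains an upward vertical half-strip whose base is at height $y_1$ and whose width is at least
\[
r\,\big(I(NP)+C_0(NP)^{\frac1\alpha-2}\big)+2W/N .
\]
Then $t(y_1+\eta H)\ge t_1+\eta Hr^\alpha$ for $0<\eta\le1$.
\end{lemma}

\begin{proof}
Let $B$ be the solid ellipse whose support function in the direction $n(\theta)$ is
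\[
S(\theta)=r^{-\alpha}\big(\cos^2\theta+(NP)^{-2}\sin^2\theta\big)^{\frac12}.
\]
Since $S$ is $\pi$-periodic, there is a convex body $Z$ with radius of curvature $S^{-1/\alpha}$. Substituting $p=\tan\theta$, we find that its horizontal width is
\[
r\int_\R m(p)\Big(1+\frac{p^2}{(NP)^2}\Big)^{-\frac1{2\alpha}}dp\ \le\ r\,\big(I(NP)+C_0(NP)^{\frac1\alpha-2}\big).
\]
Let $t_2=t_1+Hr^\alpha$. For $t_1\le t\le t_2$, the boundary of the Minkowski sum $Z+(t_2-t)B$ moves inward with speed $S$, and it satisfies $\ka^\alpha\le S$. So it is an inner barrier. The ellipse $(t_2-t_1)B$ has width $2W/N$. Hence at time $t_1$ we can place the barrier in the half-strip, with its lowest point at height $y_1$. This point rises with speed $r^{-\alpha}$, so $h(t)\le y_1+r^{-\alpha}(t-t_1)$ for $t\le t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-speed}]
By Lemma \ref{lem-upper}, it remains to bound $\rho(H)$ from below. From \eqref{eq-harnack} we have
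\begin{equation}\label{eq-taub}
t(\Lambda H)-t(H)\le(\Lambda-1)H\,\big(\Lambda\rho(H)\big)^\alpha\qquad\text{for }\Lambda>1 .
\end{equation}

\emph{Case 1: $\alpha<\frac12$.} Here $HR^\alpha\asymp H^{2\alpha}W^{1-\alpha}$. We apply Lemma \ref{lem-inner} with $t_1=0$, $y_1=H$, $N=4$, and $r$ a small multiple of $R$. This gives $t(2H)\ge cH^{2\alpha}W^{1-\alpha}$. Since $W$ is nondecreasing, $t(\Lambda H)\ge c'\Lambda^{2\alpha}HR^\alpha$ for $\Lambda\ge2$, with $c'>0$ independent of $\Lambda$. By Lemma \ref{lem-upper}, $t(\Lambda H)-t(H)\ge HR^\alpha$ for a large fixed $\Lambda$. Now \eqref{eq-taub} gives $\rho(H)\ge c''R$.

\smallskip
\emph{Case 2: $\alpha\ge\frac12$.} We first show that the curve has hardly moved above the height $H$ by the time $t(H)$. Fix $\delta>0$. For $t\le t(H)$, the right half of $M_t$ is a graph $x=g(y,t)$ over $y\ge H$. The function $g$ is concave and nondecreasing in $y$, and $g\ge g_-(H)$. Since $\alpha\ge\frac13$, equation \eqref{eq-graph} gives $g_t\ge-|g_{yy}|^\alpha$ for $y>H$. On $H\le y\le(1+2\delta)H$ we compare $g$ with
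\[
g_+(H)-W\Big(\frac{y-(1+\delta)H}{\delta H}\Big)^2-\Big(\frac{2W}{\delta^2H^2}\Big)^\alpha t .
\]
This function lies below $g$ at $t=0$ and at both endpoints. By the maximum principle it stays below $g$. Using Lemma \ref{lem-upper}, we obtain
\[
g\big((1+\delta)H,t(H)\big)\ge g_+(H)-C_\delta\,W\,P^{1-2\alpha}I(P)^{-\alpha}=g_+(H)-o(W).
\]
The left half is treated in the same way. So $K_{t(H)}$ contains a half-strip of width $(1-o(1))W$ with base at height $(1+\delta)H$.

Fix $\lambda\in(0,1)$, and then $N$ with $2/N<1-\lambda$. Since $\alpha\ge\frac12$, we have $I(NP)+C_0(NP)^{1/\alpha-2}\sim I(P)$. Hence Lemma \ref{lem-inner} applies for large $H$ with $t_1=t(H)$, $y_1=(1+\delta)H$ and $r=\lambda R$. Together with \eqref{eq-taub}, it gives
\[
\eta\,(\lambda R)^\alpha\le(\delta+\eta)\big((1+\delta+\eta)\rho(H)\big)^\alpha\qquad\text{for }0<\eta\le1 .
\]
We let $H\to\infty$, then $\delta\to0$, then $\eta\to0$ and $\lambda\to1$. This shows that $\liminf\rho(H)/R\ge1$, and completes the proof.
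\end{proof}

\end{document}
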